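\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\dimA}{dim_A}
\DeclareMathOperator{\diam}{diam}

\title{The Assouad dimension of non-autonomous self-similar sets with unbounded neighbourhoods}
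\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a formula for the Assouad dimension of every non-autonomous self-similar set in $\R^d$ satisfying the open set condition.
Nothing is assumed about the shape of the open set, the number of maps may be unbounded, and the contraction ratios may approach $0$ and $1$.
The formula holds under a weaker overlap assumption, and in that form contains the theorem of K\"aenm\"aki and Rutar on systems with bounded neighbourhoods.
On the line, we characterize the contraction ratios for which the dimension equals a symbolic exponent however the pieces are placed.
In $\R^d$, under a volume bound, we find all values of the dimension compatible with given ratios.
We also disprove a lower bound proposed by K\"aenm\"aki and Rutar, and prove it for locally contracting systems.
\end{abstract}
\maketitle
\markboth{Assouad dimension of non-autonomous self-similar sets}{Assouad dimension of non-autonomous self-similar sets}

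\section{Introduction}
The dimension of a well-separated self-similar set can be read off from its contraction ratios, and the positions of the pieces play no role.
This changes once the maps are allowed to vary from one step of the construction to the next.
Very small pieces can then be arranged in almost any finite pattern, and the Assouad dimension, which records the densest part of a set over all locations and scales, detects these patterns.

The usual response is to impose conditions which prevent the patterns from forming.
In this paper we measure their contribution instead.
This gives an exact formula under the open set condition alone, and the formula allows us to decide when the positions of the pieces matter.

\subsection{Setting and earlier work}
We use the framework of \cite{RU}, in the self-similar form and with the notation of \cite{KR}.
For $n\in\N$, let $\cJ_n$ be a finite set with $\#\cJ_n\ge2$, and let $\Phi_n=\{S_{n,j}\}_{j\in\cJ_n}$ be similarities of $\R^d$ with ratios $r_{n,j}\in(0,1)$.
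The sequence $(\Phi_n)_{n=1}^\infty$ is a \emph{non-autonomous IFS} if all of these maps send a fixed non-empty compact set $X$ into itself and
\begin{equation}\label{e:shrink}
    \prod_{n=1}^\infty\max_{j\in\cJ_n}r_{n,j}=0.
\end{equation}
It is \emph{homogeneous} if $r_{n,j}$ does not depend on $j$, and \emph{locally contracting} if $\prod_{k=n}^{n+m-1}\max_j r_{k,j}\to0$ as $m\to\infty$, uniformly in $n$.

Let $\Delta=\prod_n\cJ_n$.
For a cylinder $Q=[j_1,\ldots,j_n]\subset\Delta$ of \emph{level} $n$, write
\[
    S_Q=S_{1,j_1}\circ\cdots\circ S_{n,j_n},\qquad X_Q=S_Q(X),\qquad\rho(Q)=r_{1,j_1}\cdots r_{n,j_n}.
\]
We call $\rho(Q)$ the \emph{size} of $Q$ and $\widehat Q=[j_1,\ldots,j_{n-1}]$ its \emph{parent}.
The cylinder of level $n$ containing $\omega\in\Delta$ is $\omega|_n$, with $\omega|_0=\Delta$.
The coding map is defined by $\{\pi(\omega)\}=\bigcap_nX_{\omega|_n}$, and the \emph{limit set} is $K=\pi(\Delta)$.
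For $0<r<1$ and $x\in K$, set
\[
    \cT(r)=\{Q:\rho(Q)\le r<\rho(\widehat Q)\},\qquad
    \cN(x,r)=\{Q\in\cT(r):\pi(Q)\cap B(x,r)\ne\varnothing\}.
\]
Balls are closed.
The family $\cT(r)$ is a finite partition of $\Delta$, and $\cN(x,r)$ is called a \emph{neighbourhood}.

The \emph{bounded neighbourhood condition} states that $\limsup_{r\to0}\sup_{x\in K}\#\cN(x,r)<\infty$.
The \emph{open set condition} holds with respect to $X$ if $U=X^\circ$ is non-empty and, for each $n$, the sets $S_{n,j}(U)$ are pairwise disjoint.
The \emph{cone condition} additionally requires that $\mathcal L^d(B(x,r)\cap U)\ge cr^d$ for some $c>0$ and all $x\in X$ and $0<r<1$.

Let $N_r(F)$ be the least number of balls of radius $r$ covering $F$.
For a family $\mathcal F$ of bounded subsets of $\R^d$, let $\dimA\mathcal F$ be the infimum of those $t\geq0$ for which there is a $C$ with
\[
    N_r(F\cap B(x,R))\le C(R/r)^t\qquad\text{for all }F\in\mathcal F,\ x\in\R^d,\ 0<r\le R.
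\]
For a single set this is the Assouad dimension.
We write $\lesssim$ for an inequality up to a constant which may depend on the IFS and on the exponents involved, but not on locations, scales, levels or cylinders.

Finally, put
\[
    Z_{n,m}(t)=\prod_{k=n}^{n+m-1}\sum_{j\in\cJ_k}r_{k,j}^t,
\]
let $\theta(n,m)$ be the solution of $Z_{n,m}(t)=1$, and write
\[
    s_-=\inf_{m\in\N}\limsup_{n\to\infty}\theta(n,m),\qquad s_+=\limsup_{m\to\infty}\sup_{n\in\N}\theta(n,m).
\]
Clearly $s_-\le s_+$.
K\"aenm\"aki and Rutar \cite[Theorem~A]{KR}, extending \cite{LLMX,ORS}, proved that the bounded neighbourhood condition implies
\begin{equation}\label{e:KR}
    \dimA K=s_-=s_+.
\end{equation}
The same formula for homogeneous Moran sets with boundedly many pieces at each level appears in \cite{LLLL}.
Miao and Xu \cite{MX} subsequently analysed the hypotheses of \cite{KR} and obtained formulas for the quasi-Assouad dimension under conditions on the ratios.

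The bounded neighbourhood condition forces the IFS to be locally contracting and the numbers $\#\cJ_n$ to be bounded.
Examples in \cite{KR,MX} show that under the open set condition alone, $\dimA K$ can exceed $s_+$.
It was suggested in \cite[\S1.4]{KR} that the inequality $\dimA K\ge s_+$ might still follow from the open set and cone conditions.

\subsection{A formula for the Assouad dimension}
Fix $x_0\in X$.
Write $x_Q=S_Q(x_0)$, and $P(\cA)=\{x_Q:Q\in\cA\}$ for a family $\cA$ of cylinders.
Our separation assumption only compares cylinders of about the same size.

\begin{definition}
    The IFS has \emph{bounded overlaps} if there is an $M$ such that, for all $x\in\R^d$ and $r>0$, every family of pairwise disjoint cylinders $Q$ with $r<\rho(Q)\le2r$ and $x_Q\in B(x,r)$ has at most $M$ members.
\end{definition}

The formula involves two exponents.
The first depends only on the ratios:
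\[
    \sigma=\inf\Bigl\{t\ge0:\sup_{n,m\in\N}Z_{n,m}(t)<\infty\Bigr\}.
\]
The second measures the finite configurations formed by the neighbourhoods:
\[
    \nu=\inf\bigl\{t\ge0:N_r\bigl(P(\cN(x,R))\bigr)\lesssim(R/r)^t\text{ for all }x\in K\text{ and }0<r\le R<1\bigr\}.
\]

\begin{itheorem}\label{t:A}
    If a non-autonomous IFS has bounded overlaps, then
    \[
        \dimA K=\max\{\sigma,\nu\}.
    \]
    In particular, this holds under the open set condition, and under the bounded neighbourhood condition.
\end{itheorem}

The second term can often be simplified (Proposition~\ref{p:combs}).
For example, every homogeneous IFS with the open set condition satisfies
\begin{equation}\label{e:homog}
    \dimA K=\max\bigl\{s_+,\ \dimA\{D_n:n\in\N\}\bigr\},\qquad D_n=\{S_{n,j}(x_0):j\in\cJ_n\}.
\end{equation}
Formulas of this shape are known in autonomous settings, under suitable separation: see K\"aenm\"aki and Lehrb\"ack \cite{KL} for inhomogeneous self-similar sets, and Banaji and Fraser \cite{BF} for infinite conformal systems.
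In our setting a pattern may be assembled from pieces of many different levels, so the sets $D_n$ do not suffice in general.

The next result compares $\sigma$ with the numbers $\theta(n,m)$, and settles the question from \cite{KR}.

\begin{itheorem}\label{t:B}
    If the IFS has bounded overlaps, then $\dimA K\le\max\{s_-,\nu\}$.
    If it is also locally contracting, then
    \[
        \dimA K=\max\{s_-,\nu\}=\max\{s_+,\nu\}.
    \]
    On the other hand, there is an IFS with $\#\cJ_n=2$ for all $n$, satisfying the open set and cone conditions with $X=[0,1]$, for which $\dimA K=0$ and $s_-=s_+=1$.
\end{itheorem}

Under the bounded neighbourhood condition, $\nu=0$ and the IFS is locally contracting, so \eqref{e:KR} is a special case.

\subsection{Dependence on the placement of the pieces}
Now fix only a \emph{ratio sequence} $\br=(r_{n,j})$ satisfying \eqref{e:shrink}.
A \emph{realization} of $\br$ in $[0,1]^d$ is an IFS with these ratios which satisfies the open set condition with respect to $X=[0,1]^d$.
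Let $\cD_d(\br)$ be the set of Assouad dimensions of the limit sets of all realizations.
By Theorem~\ref{t:A}, $\cD_d(\br)\subset[\sigma,d]$.

The \emph{comb} along $\omega\in\Delta$ is the family of pairwise disjoint cylinders
\[
    \cC(\omega)=\{Q:\omega\in\widehat Q\setminus Q\},
\]
and we call its members \emph{teeth}.

First let $d=1$, so that realizations exist exactly when $\sum_jr_{n,j}\le1$ for all $n$.
Given $\omega\in\Delta$ and $r>0$, call a tooth \emph{small} if its size is at most $r$.
Let $c_n$ be the number of small teeth of level $n$, and let
\[
    g_n=\rho(\omega|_{n-1})\Bigl(1-\sum_{j\in\cJ_n}r_{n,j}\Bigr),\qquad
    a_n=g_n+\sum_{Q\text{ a small tooth of level }n}\rho(Q).
\]
Thus $g_n$ is the length available for gaps at level $n$.
Partition $\N$ into \emph{blocks}: each $n$ with $c_n>0$ is a block by itself, and each maximal run of levels with $c_n=0$ is a block.
All blocks are finite by \eqref{e:shrink}.
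Writing $c(I)$, $g(I)$ and $a(I)$ for sums over a block $I$, set
\[
    \Lambda(\omega,r)=\sum_{I}\min\Bigl\{1+c(I),\frac{a(I)}{r}\Bigr\},\qquad\Lambda=\sup_{\omega,r}\Lambda(\omega,r).
\]
Roughly speaking, $r\Lambda(\omega,r)$ is the length of the longest chain with steps of order at most $r$ which can be built from the small teeth.

\begin{itheorem}\label{t:C}
    Let $\br$ be any ratio sequence with a realization in $[0,1]$.
    If $\Lambda<\infty$, then $\cD_1(\br)=\{\sigma\}$.
    If $\Lambda=\infty$, then $1\in\cD_1(\br)$.
    In particular, $\dimA K=\sigma$ for every realization if and only if $\Lambda<\infty$ or $\sigma=1$.
\end{itheorem}

When there is a definite amount of room at each level, we can find the whole set $\cD_d(\br)$ in every dimension.
The criterion then involves only the count
\[
    b=\sup_{\omega\in\Delta}\ \sup_{0<r<1}\#\bigl(\cC(\omega)\cap\cT(r)\bigr).
\]

\begin{itheorem}\label{t:D}
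    Suppose that $\sup_n\sum_{j}r_{n,j}^d<2^{1-d}$.
    Then
    \[
        \cD_d(\br)=\begin{cases}\{\sigma\}&\text{if }b<\infty,\\ [\sigma,d]&\text{if }b=\infty.\end{cases}
    \]
    In the first case, every realization satisfies the bounded neighbourhood condition.
\end{itheorem}

The constant $2^{1-d}$ cannot be increased, since two cubes of side greater than $1/2$ do not fit in the unit cube.
We do not determine the whole of $\cD_d(\br)$ for arbitrary ratios beyond this bound.
As an illustration, for two maps per level with ratios $1/3$ and $1/(n+2)$, every value in $[0,d]$ occurs.

The corresponding problem for the Hausdorff and packing dimensions of homogeneous Moran sets on the line was solved by Feng, Wen and Wu \cite{FWW}.
For the Assouad dimension, the closest results are those of Garc\'ia, Hare and Mendivil \cite{GHM} on subsets of the line with prescribed gap lengths, where the largest attainable value is $0$ or $1$ according to a lacunarity condition.
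Theorem~\ref{t:C} is in the same spirit.
The idea of building a pattern along a single branch comes from the first example in \cite[\S4.3]{KR}, where the ratios are chosen for the purpose.

Theorem~\ref{t:A} and the positive part of Theorem~\ref{t:B} are proved in \S\ref{s:formula}, and Theorems~\ref{t:C} and~\ref{t:D} in \S\ref{s:ratios}.
In \S\ref{s:examples} we give the counterexample of Theorem~\ref{t:B}.
We also show there that the cone condition cannot be removed from \cite[Theorem~B(a)]{KR}, and that neither inequality in Theorem~\ref{t:A} survives arbitrary overlaps.

\section{Bounded overlaps and the dimension formula}\label{s:formula}
In this section we prove the formula and derive its variants.
Put $C_X=1+\diam X$.
We freely use that a set of diameter $\lesssim r$ is covered by boundedly many balls of radius $r$ centred in that set.

\subsection{Counting cylinders}
If the IFS has bounded overlaps and $\cA$ is a family of pairwise disjoint cylinders, then
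\begin{equation}\label{e:count}
    \#\{Q\in\cA:r<\rho(Q)\le2r\}\le M\,N_r(P(\cA))\qquad\text{for all }r>0.
\end{equation}

\begin{lemma}\label{l:overlaps}
    Each of the open set condition and the bounded neighbourhood condition implies bounded overlaps.
    The bounded neighbourhood condition also implies that $\nu=0$ and that the IFS is locally contracting.
\end{lemma}
\begin{proof}
    Consider pairwise disjoint cylinders $Q$ with $r<\rho(Q)\le2r$ and $x_Q\in B(x,r)$.
    Then $X_Q\subset B(x,2C_Xr)$.
    Under the open set condition, the sets $S_Q(U)$ are disjoint and have measure at least $r^d\mathcal L^d(U)$, so their number is bounded.

    Now assume the bounded neighbourhood condition.
    Since $\#\cT(r)$ is bounded for $r$ bounded away from $0$, the numbers $\#\cN(y,r)$ are bounded over all $y\in K$ and $0<r<1$.
    In particular $\nu=0$.
    Each $Q$ as above contains a member of $\cT(r)$, and these members are distinct.
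    They belong to boundedly many neighbourhoods, as one sees by covering $K\cap B(x,2C_Xr)$.
    So overlaps are bounded.

    The last assertion is from \cite[\S2.2]{KR}, and we recall the argument.
    Let $0<\delta<1$.
    A cylinder $Q$ contains $\lesssim\delta^{-d}$ members of $\cT(\delta\rho(Q))$.
    If it has a descendant $m$ levels down of size greater than $\delta\rho(Q)$, then choosing a sibling at each of these levels gives $m$ disjoint cylinders, each containing such a member.
    Hence $m\lesssim\delta^{-d}$.
\end{proof}

The next lemma is the usual product measure argument; compare \cite{LLMX}.

\begin{lemma}\label{l:antichain}
    Let $t>\sigma$, and let $\cA$ be a family of pairwise disjoint subcylinders of a cylinder $Q_0$.
    Then $\sum_{Q\in\cA}\rho(Q)^t\lesssim\rho(Q_0)^t$.
\end{lemma}
\begin{proof}
    Let $Q_0$ have level $n-1$, and let $\mu$ be the product probability measure on $Q_0$ with weights $r_{k,j}^t/Z_{k,1}(t)$ for $k\ge n$.
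    A subcylinder $Q$ of level $n+m-1$ satisfies $\rho(Q)^t=Z_{n,m}(t)\mu(Q)\rho(Q_0)^t$, where $Z_{n,0}=1$.
    Now sum over $\cA$, using that $Z_{n,m}(t)$ is bounded.
\end{proof}

\subsection{Proof of the formula}
The lower bound follows from a version, for cylinders, of the disc-packing estimate in \cite[\S3.1]{KR}.

\begin{lemma}\label{l:lower}
    Suppose the IFS has bounded overlaps and $t>\dimA K$.
    Let $\cA$ be a family of pairwise disjoint cylinders $Q$ with $\rho(Q)\le R$ and $x_Q\in B(x,R)$.
    Then
    \[
        \sum_{Q\in\cA}\rho(Q)^t\lesssim R^t\qquad\text{and}\qquad N_r(P(\cA))\lesssim(R/r)^t\quad\text{for }0<r\le R.
    \]
\end{lemma}
\begin{proof}
    Fix $\dimA K<u<t$.
    For $0<s\le R$ let $\cA_s=\{Q\in\cA:\rho(Q)\le2s\}$.
    Every point of $P(\cA_s)$ is within $2C_Xs$ of $K\cap B(x,C_XR)$, so $N_s(P(\cA_s))\lesssim(R/s)^u$.
    Applying \eqref{e:count} to $\cA_s$ with $s=2^{-k}R$ gives
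    \[
        \sum_{Q\in\cA}\rho(Q)^t\lesssim\sum_{k\ge1}2^{ku}(2^{1-k}R)^t\lesssim R^t.
    \]
    In particular $\#(\cA\setminus\cA_r)\lesssim(R/r)^t$.
    Together with the bound for $N_r(P(\cA_r))$, this proves the second claim.
\end{proof}

In the other direction, if the IFS has bounded overlaps and $\nu<u<t$, then \eqref{e:count} gives
\begin{equation}\label{e:nbhd-sum}
    \sum_{Q\in\cN(x,R)}\rho(Q)^t\lesssim\sum_{k\ge1}2^{ku}(2^{1-k}R)^t\lesssim R^t.
\end{equation}
Since the ratios may be close to $1$, we descend through the cylinders by size and not by level.
Let
\[
    \cG(Q)=\{Q'\in\cT(\rho(Q)/2):Q'\subset Q\}.
\]
This is a partition of $Q$.
Covering $\pi(Q)$ shows that it is contained in a union of boundedly many neighbourhoods $\cN(y,\rho(Q)/2)$.

\begin{proof}[Proof of Theorem~\ref{t:A}]
    Let $t>\dimA K$.
    Apply Lemma~\ref{l:lower} to the subcylinders of level $n+m-1$ of a cylinder $Q_0$ of level $n-1$, with the ball $B(x_{Q_0},C_X\rho(Q_0))$.
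    This gives $Z_{n,m}(t)\lesssim1$, so $\sigma\le t$.
    Applying it to $\cN(x,R)$, with the ball $B(x,C_XR)$, gives $\nu\le t$.
    Hence $\max\{\sigma,\nu\}\le\dimA K$.

    Conversely, let $\max\{\sigma,\nu\}<u<t$.
    We first show that
    \begin{equation}\label{e:cylinder}
        N_r(\pi(Q_0))\lesssim(\rho(Q_0)/r)^t\qquad\text{whenever }0<r<\rho(Q_0).
    \end{equation}
    Put $\cG_0=\{Q_0\}$ and $\cG_{k+1}=\bigcup_{Q\in\cG_k}\cG(Q)$.
    Then $\cG_k$ is a partition of $Q_0$ into cylinders of size at most $2^{-k}\rho(Q_0)$.
    Lemma~\ref{l:antichain} with exponent $u$ gives
    \[
        \sum_{Q\in\cG_k}\rho(Q)^t\lesssim2^{-k(t-u)}\rho(Q_0)^t.
    \]
    Every $\omega\in Q_0$ lies in some $Q'\in\cG(Q)$ with $Q\in\bigcup_k\cG_k$ and $\rho(Q')\le r<\rho(Q)$, and then $|\pi(\omega)-x_{Q'}|\le C_Xr$.
    Also $N_r(P(\cG(Q)))\lesssim(\rho(Q)/r)^t$ for $r<\rho(Q)$, because $t>\nu$.
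    Therefore
    \[
        N_r(\pi(Q_0))\lesssim\sum_{k\ge0}\ \sum_{Q\in\cG_k,\ \rho(Q)>r}N_r(P(\cG(Q)))\lesssim r^{-t}\sum_{k\ge0}\sum_{Q\in\cG_k}\rho(Q)^t\lesssim(\rho(Q_0)/r)^t,
    \]
    which is \eqref{e:cylinder}.

    Now let $x\in K$ and $0<r\le R<1$.
    The sets $\pi(Q)$ with $Q\in\cN(x,R)$ cover $K\cap B(x,R)$, and those with $\rho(Q)\le r$ lie within $C_Xr$ of $P(\cN(x,R))$.
    By \eqref{e:cylinder} and \eqref{e:nbhd-sum},
    \[
        N_r(K\cap B(x,R))\lesssim N_r\bigl(P(\cN(x,R))\bigr)+\sum_{Q\in\cN(x,R)}(\rho(Q)/r)^t\lesssim(R/r)^t.
    \]
    Hence $\dimA K\le t$.
    The final assertion of the theorem follows from Lemma~\ref{l:overlaps}.
\end{proof}

\subsection{Comparison with the zeros of the pressure}
\begin{proof}[Proof of Theorem~\ref{t:B}]
    Let $t>\max\{s_-,\nu\}$, and let $Q$ have level $n-1$.
    Since overlaps are bounded, only boundedly many children of $Q$ have size greater than $\rho(Q)/2$.
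    The others belong to $\cG(Q)$.
    So by \eqref{e:nbhd-sum} there is a $C\ge1$ with $Z_{n,1}(t)\le C$ for all $n$.
    As $t>s_-$, there are $m$ and $n_0$ with $Z_{n,m}(t)\le1$ for all $n\ge n_0$.
    Grouping the factors of $Z_{n,k}(t)$ in runs of length $m$ gives $Z_{n,k}(t)\le C^{n_0+m}$ for all $n$ and $k$.
    Thus $\sigma\le\max\{s_-,\nu\}$, and Theorem~\ref{t:A} gives the first claim.

    Suppose that the IFS is locally contracting, and let $\sigma<u<t$.
    For all large $m$ and all $n$,
    \[
        Z_{n,m}(t)\le Z_{n,m}(u)\Bigl(\prod_{k=n}^{n+m-1}\max_jr_{k,j}\Bigr)^{t-u}<1.
    \]
    Hence $s_-\le s_+\le\sigma$, which gives the second claim.
    The third is proved in Example~\ref{x:counter}.
\end{proof}

\subsection{Combs and digit sets}
Let $\gamma=\dimA\{P(\cC(\omega)):\omega\in\Delta\}$, and recall the sets $D_n$ from \eqref{e:homog}.

\begin{proposition}\label{p:combs}
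    \leavevmode
    \begin{enumerate}
        \item[(i)] Under the open set and cone conditions, $\nu\le\gamma\le\dimA K$, and so $\dimA K=\max\{\sigma,\gamma\}$.
        If moreover $b<\infty$, then the bounded neighbourhood condition holds.
        \item[(ii)] If the IFS is homogeneous and has bounded overlaps, then $\nu\le\dimA\{D_n:n\in\N\}\le\dimA K$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    (i) Suppose that $\rho(Q)>R$ and $X_Q$ meets $B(x,R)$.
    The cone condition gives $\mathcal L^d(S_Q(U)\cap B(x,2R))\ge cR^d$.
    Hence any family of pairwise disjoint cylinders of this kind has at most $M'$ members, for a constant $M'$.
    Applying this to the teeth of size greater than $R$, and Lemma~\ref{l:lower} to the other teeth, gives $\gamma\le\dimA K$.

    The parents of the members of $\cN(x,R)$ are also cylinders of this kind.
    Those which are minimal under inclusion are pairwise disjoint.
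    Choosing a point in each, we get $\omega^1,\ldots,\omega^k$ with $k\le M'$ such that every parent contains some $\omega^i$.
    So, apart from at most $k$ cylinders which themselves contain some $\omega^i$, every member of $\cN(x,R)$ lies in $\bigcup_i\cC(\omega^i)\cap\cT(R)$.
    Since $P(\cN(x,R))\subset B(x,C_XR)$, it follows that $\nu\le\gamma$.
    It also follows that $\#\cN(x,R)\le M'(1+b)$.

    (ii) The parents of the members of $\cN(x,R)$ have a common level and a common size $s>R$, and their points $x_{\widehat Q}$ lie in $B(x,C_Xs)$.
    So there are boundedly many of them, and $P(\cN(x,R))$ is contained in boundedly many similar copies of one set $D_n$.
    This gives the first inequality.

    For the second, fix $Q_0$ of level $n-1$, and consider its children $Q$ with $x_Q\in B(x,R)$.
    Their points form the set $S_{Q_0}(D_n)\cap B(x,R)$.
    If their common size exceeds $R$, there are boundedly many of them.
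    Otherwise Lemma~\ref{l:lower} applies.
\end{proof}

A homogeneous IFS with the open set condition has $2r_{n,j}^d\le1$, so it is locally contracting.
Thus \eqref{e:homog} follows from (ii) and Theorem~\ref{t:B}.

\section{Systems with prescribed contraction ratios}\label{s:ratios}
In this section $X=[0,1]^d$ and $x_0=0$, so Proposition~\ref{p:combs}(i) applies to every realization.
All the maps which we construct have the form $x\mapsto r_{n,j}x+v$.
To define $\Phi_n$, it is therefore enough to position the children inside $X_Q$ for a single cylinder $Q$ of level $n-1$.
This can be done independently on disjoint intervals of levels, which we call \emph{windows}.

\subsection{The dichotomy on the line}
\begin{proof}[Proof of Theorem~\ref{t:C}]
    Suppose that $\Lambda<\infty$, and consider any realization.
    It suffices to prove that $\gamma=0$.
    Fix $\omega\in\Delta$, a ball $B=B(x,R)$, and $0<r\le R$.

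    If a level has $k\ge1$ teeth with size in $(s/2,s]$, then it contributes at least $k/2$ to $\Lambda(\omega,s)$.
    So the comb has at most $2\Lambda$ teeth with size in $(s/2,s]$, for every $s>0$.
    Only boundedly many non-overlapping intervals of length greater than $R$ can meet $B$.
    Hence the number $L$ of teeth $Q$ with $\rho(Q)>r$ and $X_Q\cap B\ne\varnothing$ satisfies $L\lesssim1+\log(R/r)$.

    Now form the blocks for $\omega$ and $r$.
    Call a block $I$ \emph{sparse} if $1+c(I)\le a(I)/r$, and \emph{dense} otherwise.
    There are at most $\Lambda$ sparse blocks, and they carry at most $\Lambda$ small teeth in total.
    The dense blocks satisfy $\sum a(I)\le\Lambda r$, and their union consists of at most $\Lambda+1$ runs of consecutive levels.
    The teeth from a finite run $\{p,\ldots,q\}$ lie in the closure of $X_{\omega|_{p-1}}\setminus X_{\omega|_q}$, and those from the infinite run $\{p,p+1,\ldots\}$ lie in $X_{\omega|_{p-1}}$.

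    Take the union of these sets, which consists of at most $2(\Lambda+1)$ intervals, and remove the interiors of all $X_Q$ for which $Q$ is a tooth of size greater than $r$.
    The remaining set $F$ contains $x_Q$ for each small tooth $Q$ from a dense block, and has measure $\sum_{I\text{ dense}}a(I)\le\Lambda r$.
    Moreover, $F\cap B$ is a union of at most $2(\Lambda+1)+L$ intervals, possibly degenerate.
    Hence
    \[
        N_r\bigl(P(\cC(\omega))\cap B\bigr)\le L+\Lambda+N_r(F\cap B)\lesssim1+\log(R/r),
    \]
    and $\gamma=0$.

    Now suppose that $\Lambda=\infty$, and let $N\ge5$ and $n_0$ be given.
    The blocks meeting $\{1,\ldots,n_0\}$ contribute at most $\sum_{n\le n_0}\#\cJ_n$ to any $\Lambda(\omega,r)$.
    So there are $\omega$, $r$ and a window $\{p,\ldots,q\}$ with $p>n_0$ which is a union of blocks contributing at least $N$.
    For each of these blocks put
    \[
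        h(I)=\min\Bigl\{r,\frac{g(I)}{1+c(I)}\Bigr\}.
    \]
    For $n\in I$, we fill $X_{\omega|_{n-1}}$ from the left as follows.
    \begin{itemize}
        \item If $I=\{n\}$ and $c_n>0$, begin with $c_n+1$ gaps of length $h(I)$, alternating with the $c_n$ small teeth.
        \item If $c(I)=0$, begin with a gap of length $h_n$, where the numbers $h_n\in[0,g_n]$ are chosen with $\sum_{n\in I}h_n=h(I)$.
    \end{itemize}
    In both cases, continue with $X_{\omega|_n}$ and then the remaining children, end to end.
    The gaps have total length at most $g_n$, so everything fits.

    Over the block $I$, the left endpoint of $X_{\omega|_n}$ advances by
    \[
        a(I)-g(I)+(1+c(I))h(I)\ge\min\{(1+c(I))r,a(I)\}.
    \]
    So the interval $J$ between the left endpoints of $X_{\omega|_{p-1}}$ and $X_{\omega|_q}$ has length at least $Nr$.
    It is tiled by small teeth and by gaps of the lengths $h(I)\le r$.
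    Two blocks with $c(I)=0$ are never adjacent, so at most three of these gaps occur in succession.
    Thus every closed subinterval of $J$ of length $5r$ contains some $X_Q$, and therefore meets $K$, however the other levels are defined.
    It follows that $N_r(K\cap J)\ge c|J|/r$ for an absolute constant $c>0$, where $|J|/r\ge N$.

    Do this on a sequence of disjoint windows with $N\to\infty$, and place the children end to end at all other levels.
    The resulting realization has $\dimA K=1$.
\end{proof}

\subsection{Packing a single level}
All cubes below are parallel to the axes, and the \emph{corner} of $v+[0,\ell]^d$ is $v$.
A \emph{packing} is an arrangement with disjoint interiors.
The following lemma is the packing theorem of Meir and Moser \cite{MM}.
We include their layer argument because we need to prescribe the position of one cube.

\begin{lemma}\label{l:MM}
    Any finite family of cubes of total volume less than $2^{1-d}$ can be packed in $[0,1]^d$, with the corner of any one chosen cube at the origin.
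\end{lemma}
\begin{proof}
    Let the sides be $1>\ell_1\ge\ell_2\ge\cdots$.
    We use induction on $d$, under the weaker hypothesis $\sum_i\ell_i^d\le\ell_1^d+(1-\ell_1)^d$.
    The case $d=1$ is clear.

    For $d\ge2$, split the list into consecutive groups, each as long as possible subject to satisfying the hypothesis in dimension $d-1$.
    Let $h_1=\ell_1,h_2,\ldots,h_p$ be the largest sides in the groups.
    By induction, the $i$th group can be packed on the floor of a layer $[0,1]^{d-1}\times[0,h_i]$.
    For $i<p$, take the $i$th group, delete its first cube, and add the first cube of the next group.
    By maximality, the bases of these cubes have total measure greater than $(1-h_i)^{d-1}\ge(1-\ell_1)^{d-1}$, and their heights are at least $h_{i+1}$.
    Summing over $i$,
    \[
        (1-\ell_1)^{d-1}\sum_{i=2}^ph_i\le\sum_{i\ge2}\ell_i^d\le(1-\ell_1)^d.
    \]
    So $\sum_ih_i\le1$, and the layers can be stacked in any order.
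    Put the layer containing the chosen cube at the bottom, and within that layer put the chosen cube at the origin by induction.
\end{proof}

A tight packing of many small cubes can have large dimension, so we spread these cubes over a Cantor-like set.

\begin{lemma}\label{l:dust}
    Suppose that $\sigma<d$, and let $\eta>0$.
    There are $\varepsilon>0$ and $E\subset[0,\eta]^d$ with $\dimA E\le\sigma$ such that, for every $n$, the cubes with sides $r_{n,j}\le\varepsilon$ can be packed in $[0,\eta]^d$ with their corners in $E$.
\end{lemma}
\begin{proof}
    Fix $u\in(\sigma,d)$ and an integer $L\ge2$ with $4L^u\le L^d$.
    Put
    \[
        C_t=1+L^d\sup_nZ_{n,1}(t),\qquad f(k)=\inf_{\sigma<t\le u}C_tL^{tk}.
    \]
    For each $n$, at most $f(k)$ of the ratios $r_{n,j}$ lie in $(L^{-k-1},L^{-k}]$.
    The function $\log f$ is non-negative, non-decreasing and concave on $[0,\infty)$, so $f(k+m)\le f(k)f(m)$.
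    Also $f(k+1)\le L^uf(k)$.
    Let $T_k$ be the least power of $2$ with $T_k\ge f(k)$.
    Then $p_k=T_{k+1}/T_k$ is an integer with $1\le p_k\le2L^u\le L^d/2$, and
    \begin{equation}\label{e:T}
        T_{k+m}/T_k\le2C_tL^{tm}\qquad\text{for }\sigma<t\le u.
    \end{equation}

    Since $u<d$, for some $k_0$ we can select $T_{k_0}$ distinct $L$-adic cubes of side $L^{-k_0}$ in $[0,\eta]^d$.
    Call them \emph{active}.
    Inductively, in each active cube of generation $k$, select $2p_k$ cubes of generation $k+1$, and declare half of them active and half of them \emph{reserved}.
    The reserved cubes have disjoint interiors, and there are $T_k\ge f(k)$ of them in each generation $k>k_0$.
    Let $E$ be the set of their corners and $\varepsilon=L^{-k_0-1}$.
    The required packing is obtained by putting each cube with side in $(L^{-k-1},L^{-k}]$ at the corner of its own reserved cube of generation $k$.

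    Let $k\ge k_0$ and let $B$ be a ball of radius $L^{-k}$.
    Corners of generation at most $k$ lie in $L^{-k}\mathbb Z^d$, so $B$ contains boundedly many of them.
    Also, $B$ meets boundedly many active cubes of generation $k$.
    Each of these contains $\sum_{i=1}^mT_{k+i}/T_k$ reserved cubes of generation at most $k+m$, and its other reserved cubes lie in $T_{k+m}/T_k$ active cubes of generation $k+m$.
    By \eqref{e:T}, $N_{L^{-k-m}}(E\cap B)\lesssim L^{tm}$ for every $t\in(\sigma,u]$.
\end{proof}

\subsection{Attainable values of the dimension}
\begin{proof}[Proof of Theorem~\ref{t:D}]
    Realizations exist by Lemma~\ref{l:MM}.
    If $b<\infty$, they satisfy the bounded neighbourhood condition by Proposition~\ref{p:combs}, so $\nu=0$ and $\cD_d(\br)=\{\sigma\}$.
    Suppose then that $b=\infty$.
    We may assume that $\sigma<d$.
    Given $t\in[\sigma,d]$, we construct a realization with $\dimA K=t$.

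    \medskip\noindent\emph{Step 1: the standard arrangement.}
    Let $V=\sup_n\sum_jr_{n,j}^d$, and choose $\eta\in(0,1/2)$ with $V+\eta^d<2^{1-d}(1-2\eta)^d$.
    Take $\varepsilon$ and $E$ from Lemma~\ref{l:dust}.
    Given $n$ and a distinguished index $j_0\in\cJ_n$, use that lemma to pack the cubes with $j\ne j_0$ and $r_{n,j}\le\varepsilon$ in a container of side $\eta$.
    By Lemma~\ref{l:MM}, the container and the remaining cubes can be packed in $[\eta,1-\eta]^d$ with the corner of cube $j_0$ at $(\eta,\ldots,\eta)$.

    In this arrangement, all the cubes other than $j_0$ avoid $[0,\eta+r_{n,j_0})^d$.
    So we may move the corner of cube $j_0$ to any point of $[0,\eta]^d$.
    Apart from at most $\varepsilon^{-d}+1$ points, the corners lie in a translate of $E$.

    If $t=\sigma$, we use a standard arrangement at every level and go to Step 4.
    In Steps 2 and 3, assume that $t>\sigma$.

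    \medskip\noindent\emph{Step 2: teeth which are much smaller than their parents.}
    We claim that for all $N,n_0\in\N$ and $A>1$, there are $\omega\in\Delta$, $r>0$ and $N$ teeth $Q\in\cC(\omega)$ of level greater than $n_0$ with
    \begin{equation}\label{e:teeth}
        \rho(Q)\le r\qquad\text{and}\qquad\rho(\widehat Q)\ge Ar.
    \end{equation}
    Indeed, $\cC(\omega)\cap\cT(s)$ can be made arbitrarily large.
    At most $\sum_{n\le n_0}\#\cJ_n$ of its members have level at most $n_0$.
    Those with $\rho(Q)>s/A$ and $\rho(\widehat Q)<As$ are disjoint subcylinders of one cylinder of size less than $As$, so by volume there are at most $A^{2d}$ of them.
    Every other member satisfies \eqref{e:teeth} with $r=s$ or with $r=s/A$, and the claim follows.

    \medskip\noindent\emph{Step 3: inserting patterns.}
    Let $\lambda=2^{-d/t}\le1/2$.
    Consider the Ahlfors $t$-regular self-similar set obtained by repeatedly keeping the $2^d$ subcubes of relative side $\lambda$ at the vertices of $[0,1]^d$.
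    Fix $k\in\N$ and put $N=2^{dk}=\lambda^{-kt}$.
    For each cube of the $k$th stage, choose a point in the concentric cube of half the side, in such a way that the first coordinates are distinct.
    List the points as $F_k=\{y_1,\ldots,y_N\}$, with first coordinates $\xi_1<\cdots<\xi_N$.
    The set $F_k$ is $\lambda^k/2$-separated and lies within $\sqrt d\lambda^k$ of the self-similar set.
    Hence $\dimA\{F_k:k\in\N\}\le t$.

    Choose $0<\delta<\lambda^k/(8\sqrt d)$ such that $2\delta$ is smaller than all coordinates of the points $y_i$ and all differences $\xi_{i+1}-\xi_i$.
    Apply Step 2 with $A=2/(\eta\delta)$ to get $\omega$, $r$ and teeth $Q_1,\ldots,Q_N$ of levels $n_1\le\cdots\le n_N$.
    Put $\ell=r/\delta$ and $W_k=\{n_1,n_1+1,\ldots,n_N\}$.
    Then
    \begin{equation}\label{e:room}
        \rho(Q_i)\le\delta\ell\quad\text{for all }i,\qquad\eta\rho(\omega|_{n-1})\ge2\ell\quad\text{for all }n\in W_k.
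    \end{equation}
    We choose the windows $W_k$ successively, leaving at least one level between consecutive windows.
    Outside the windows we use a standard arrangement.

    For $n\in W_k$, start from the standard arrangement with $j_0=\omega_n$, and move some of the cubes.
    In coordinates translated so that $X_{\omega|_{n_1-1}}$ has its corner at the origin, put the corner of $X_{Q_i}$ at $\ell y_i$, and the corner of $X_{\omega|_n}$ at $(u_n,0,\ldots,0)$, where
    \[
        u_n=\ell\bigl(\delta+\max\{\xi_i:n_i\le n\}\bigr),\qquad u_{n_1-1}=0.
    \]
    The cubes $X_{Q_i}$ lie in $[\delta\ell,2\ell]^d$.
    Their projections to the first axis are disjoint, and that of $X_{Q_i}$ lies in $[u_{n_i-1}+\delta\ell,u_{n_i}]$.
    So $X_{Q_i}$ does not overlap $X_{\omega|_{n_i}}$.
    Also $0\le u_n-u_{n-1}\le2\ell$.
    By \eqref{e:room}, after rescaling $X_{\omega|_{n-1}}$ to the unit cube, the moved teeth of level $n$ and the corner of $X_{\omega|_n}$ lie in $[0,\eta]^d$.
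    By Step 1, we have defined a realization.

    Each $X_{Q_i}$ meets $K$ and has diameter at most $\lambda^k\ell/8$.
    So $K$ contains $\lambda^{-kt}$ points which are $\lambda^k\ell/4$-separated and lie in a cube of side $2\ell$.
    Letting $k\to\infty$ gives $\dimA K\ge t$.

    \medskip\noindent\emph{Step 4: the upper bound.}
    By Proposition~\ref{p:combs}, it remains to prove that $\gamma\le t$.
    At a level $n$ in a window, call the index $\omega_n$ \emph{spinal}, and the indices of the moved teeth \emph{special}.
    All other indices, at all levels, are \emph{ordinary}.
    We use the same words for a cylinder $Q$ according to its last index.
    The distance from $X_Q$ to $\partial X_{\widehat Q}$ is at least $\eta\rho(\widehat Q)$ if $Q$ is ordinary, and at least $\rho(Q)$ if $Q$ is special.

    Each $D_n$ is contained in the union of a translate of $E$, a set of bounded cardinality, and at most one similar copy of a set $F_k$.
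    So $\dimA\{D_n:n\in\N\}\le t$.
    Fix $t'>t$, $\tau\in\Delta$, $B=B(x,R)$ and $0<r\le R$.
    It follows that the teeth of $\cC(\tau)$ of any one level contribute $\lesssim(R/r)^{t'}$ to $N_r(P(\cC(\tau))\cap B)$.

    Let $n$ be the largest level such that $X_{\tau|_n}$ meets $B$ and $\eta\rho(\tau|_n)>2R$, with $n=0$ if there is none.
    The teeth of level greater than $n+1$ lie in $X_{\tau|_{n+1}}$, which either misses $B$ or has side at most $2R/\eta$.
    In the latter case, since all ratios are at most $V^{1/d}<1$, these teeth contribute
    \[
        \lesssim1+\sum_{m\ge n+1,\ \rho(\tau|_m)>r}(\rho(\tau|_m)/r)^{t'}\lesssim(R/r)^{t'}.
    \]

    Setting aside level $n+1$, we are left with the levels up to $n$.
    If $B$ lies in the interior of $X_{\tau|_{p-1}}$, then it meets the cube of no tooth of level less than $p$.
    We use this twice.
    First, let $q\le n$ be the last level at which $\tau_q$ is not spinal, with $q=0$ if there is none.
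    If $q\ge1$, then $X_{\tau|_q}$ meets $B$ and is at distance greater than $2R$ from the boundary of its parent.
    So the levels less than $q$ contribute nothing.
    Second, if an ordinary tooth of level $p\le n$ meets $B$, then for the same reason the levels less than $p$ contribute nothing.
    So ordinary teeth contribute at no more than one level $p\le n$.

    Setting aside these two levels $p$ and $q$, only non-ordinary teeth of levels $q+1,\ldots,n$ remain.
    At these levels $\tau$ follows the spinal indices of a single window.
    So these teeth are special, and their corners lie in one similar copy of a set $F_k$.
    They too contribute $\lesssim(R/r)^{t'}$.
    Hence $\gamma\le t$.
\end{proof}

\section{Examples showing the role of the assumptions}\label{s:examples}
We begin with the example which completes the proof of Theorem~\ref{t:B}.
A long run of levels which tile the interval has similarity dimension $1$.
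If the tilings are sufficiently unbalanced, however, they create very few pieces at each scale.

\begin{example}\label{x:counter}
    Let $\delta_n=2^{-2^n}$ and $\cJ_n=\{1,2\}$.
    Let the ratios at level $n$ be $(\delta_n,\delta_n)$ if $n$ is a perfect square, and $(\delta_n,1-\delta_n)$ otherwise.
    Then \eqref{e:shrink} holds.
    We have $\theta(n,m)\le1$, with equality when $\{n,\ldots,n+m-1\}$ contains no square, so $s_-=s_+=1$.
    On the other hand, $Z_{n,m}(t)\le\prod_k(1+2\delta_k^t)<\infty$ for every $t>0$, so $\sigma=0$.
    We show that $\Lambda<\infty$.
    By Theorem~\ref{t:C}, \emph{every} realization in $[0,1]$ then has $\dimA K=0$.

    Fix $\omega$ and $r$.
    Since $c(I)\le1$ for every block,
    \begin{equation}\label{e:Lambda}
        \Lambda(\omega,r)\le\frac1r\sum_{Q\text{ a small tooth}}\rho(Q)+\sum_I\min\{2,g(I)/r\}.
    \end{equation}
    For a cylinder $Q$, let $e(Q)$ be the sum of $2^n$ over the levels $n$ at which $Q$ uses the ratio $\delta_n$.
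    Then $c2^{-e(Q)}\le\rho(Q)\le2^{-e(Q)}$, where $c=\prod_n(1-\delta_n)>0$.
    The tooth $Q$ of level $n$ satisfies either $2^n\le e(Q)<2^{n+1}$ or $e(Q)=e(\omega|_{n-1})<e(\omega|_n)$.
    So $e$ takes each value at most twice on $\cC(\omega)$, and the first term in \eqref{e:Lambda} is at most $4/c$.

    Let $p$ be the first level with a small tooth, and let $q$ be the first square with $q\ge p$.
    The levels before $p$ form at most one block, and $g_n=0$ for $p\le n<q$.
    Moreover,
    \[
        \sum_{n>q}g_n\le\rho(\omega|_q)\le\rho(\omega|_{p-1})\delta_q\le\rho(\omega|_{p-1})\delta_p\le r.
    \]
    So the second term in \eqref{e:Lambda} is at most $2+2+1$.
\end{example}

An IFS has \emph{bounded branching} if, for $Q\in\cT(r)$, the number of members of $\cT(r)$ contained in $\widehat Q$ is uniformly bounded.
By \cite[Theorem~B(a)]{KR}, this implies the bounded neighbourhood condition in the presence of the open set and cone conditions.
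The next example shows that without the cone condition even \eqref{e:KR} can fail.
It also shows that the cube in Theorem~\ref{t:D} cannot be replaced by an arbitrary set $X$.

\begin{example}\label{x:cone}
    We construct an IFS on $\R$ with the open set condition and bounded branching, such that $b\le2$ and $\sigma=s_+=0$, but $\dimA K=1$.

    Let $H_n=[4^{-n},2\cdot4^{-n}]$, and let $z_n$ be its midpoint.
    Split $\N$ into consecutive windows, the $m$th being $\{p+1,\ldots,q\}$ with $q=p+m$.
    We choose positive numbers $\kappa_1,\ell_1,\kappa_2,\ell_2,\ldots$ in this order, each sufficiently small in terms of its index and the earlier choices.
    In the $m$th window, write $\kappa=\kappa_m$ and $\ell=\ell_m$.
    For $n=p+i$ and $j\in\{1,2\}$, put $r_{n,j}=\kappa^{j3^i}$ and
    \[
        S_{n,j}(x)=z_n+r_{n,j}(x-z_{n+1})+(j-1)\frac{i\ell}{\lambda_n},\qquad\lambda_n=r_{p+1,1}\cdots r_{n-1,1},
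    \]
    where $\lambda_{p+1}=1$.
    We may arrange that $S_{n,j}([0,1])\subset H_n$, that the ratios tend to $0$, and that $r_{n,1}r_{n+1,1}\le r_{n,2}$ for all $n$.
    The last property says that no grandchild of a cylinder is larger than any of its children.
    This gives bounded branching and $b\le2$.
    Since the ratios tend to $0$, we also have $\sigma=s_+=0$.

    Let $X$ be the intersection of the decreasing compact sets
    \[
        X^0=[0,1],\qquad X^{k+1}=\{0\}\cup[3/4,1]\cup\bigcup_{n,j}S_{n,j}(X^k).
    \]
    It has non-empty interior, and $X\cap H_n=S_{n,1}(X)\cup S_{n,2}(X)$.
    For the open set condition, it suffices to prove that this union is disjoint.

    Fix $n=p+i$.
    For a word $w=(w_n,\ldots,w_k)$ with $n\le k\le q$, let $S_w=S_{n,w_n}\circ\cdots\circ S_{k,w_k}$, with ratio $r_w$.
    Then $S_{n,j}(X)$ is covered by the following sets, taken over the words with $w_n=j$:
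    \[
        A_w=S_w([0,1]\setminus H_{k+1})\quad(n\le k\le q),\qquad B_w=S_w(X\cap H_{q+1})\quad(k=q).
    \]
    We have $|S_w(z_{k+1})-z_n|\le m^2\ell/\lambda_n$.
    So if $\ell$ is small, all points of $A_w$ are at distance between $4^{-q-2}r_w$ and $2r_w$ from $z_n$.
    By uniqueness of ternary expansions, the numbers $r_w$ are distinct integer powers of $\kappa$.
    Hence the sets $A_w$ are pairwise disjoint if $\kappa<4^{-q-3}$.

    Taking $\kappa_{m+1}$ and $\ell_{m+1}$ small, we ensure that $X\cap H_{q+1}\subset B(z_{q+1},\ell/10)$.
    The sets $B_w$ then lie within $(m^2+1)\ell/\lambda_n$ of $z_n$, so they miss all the sets $A_{w'}$ if $\ell$ is small.
    For a word ending at level $q$,
    \[
        \frac{\lambda_n}{\ell}\bigl(S_w(z_{q+1})-z_n\bigr)=\sum_{k:\,w_k=2}(k-p)\prod_{l=n}^{k-1}\frac{r_{l,w_l}}{r_{l,1}}.
    \]
    Let $p+i(w)$ be the first level at which $w$ has the letter $2$, and put $i(w)=0$ if there is none.
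    The sum above is within $m^2\kappa$ of $i(w)$.
    So if $m^2\kappa\le1/10$, then
    \begin{equation}\label{e:AP}
        \frac{\lambda_n}{\ell}(B_w-z_n)\subset B(i(w),1/5).
    \end{equation}
    Since $i(w)=i$ exactly when $w_n=2$, sets $B_w$ with different first letters are disjoint.
    This proves the open set condition.

    Finally, the limit set of $(\Phi_k)_{k>q}$ lies in $X\cap H_{q+1}$.
    By \eqref{e:AP} with $n=p+1$, a similar copy of a subset of $K$ has a point within $1/5$ of each of $0,1,\ldots,m$.
    As $m$ is arbitrary, $\dimA K=1$.
\end{example}

We finish by checking that Theorem~\ref{t:A} needs some control of overlaps.

\begin{example}
    If each $\Phi_n$ consists of two copies of $x\mapsto x/2$, then $K$ is a point while $\sigma=1$.
    So the lower bound can fail.

    For the upper bound, let $\lambda=1/10$ and $v=\sum_{k\ge0}\lambda^{2^k}$.
    Let $E$ be the attractor of the maps $\lambda x$, $\lambda x+v$ and $\lambda x+1$, and let $F$ be the attractor of $\lambda x$ and $\lambda x+1$.
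    In the first system, there are compositions $f$ and $g$ of length $2^k+1$ with translation parts $v$ and $\sum_{i\le k}\lambda^{2^i}$.
    The maps $f^{-1}\circ g$ differ from the identity and converge to it as $k\to\infty$, so the weak separation property fails.
    A self-similar subset of the line which is not a point, and for which this property fails, has Assouad dimension $1$ \cite[Theorem~1.3]{FHOR}.
    Thus $\dimA E=1$.

    The set $K=E\times F$ is generated by six similarities of ratio $\lambda$, so $\sigma=\log6/\log10<1$.
    Each $P(\cN(x,R))$ lies on boundedly many horizontal lines, so $\nu\le1$.
    But $F$ is Ahlfors regular, and hence
    \[
        \dimA K=1+\frac{\log2}{\log10}>\max\{\sigma,\nu\}.
    \]
\end{example}

\end{document}
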